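\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HS}{\mathcal{HS}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of modified scattering for the Coulomb Hartree equation of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of the theorem of Nguyen and You on sharp decay and modified scattering for small density operators evolving by the three-dimensional Coulomb Hartree equation. After a lens transform, one energy estimate and the continuity equation form a closed pair of scalar inequalities. The pointwise decay and the logarithmic phase are deduced afterwards, and no oscillatory integral is estimated. The argument also gives the scattering rate $t^{-\delta}$ for any $\delta<1$.
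\end{abstract}

\section{Introduction}

This paper is about the large time behavior of small solutions to the Hartree equation
\begin{equation}\label{Hartree}
 i\partial_t\gamma=[-\Delta+w\star\rho_\gamma,\,\gamma],\qquad \gamma_{|t=0}=\gamma_0,\qquad w(x)=\pm|x|^{-1}.
\end{equation}
The unknown $\gamma(t)$ is a nonnegative operator on $L^2(\RR^3)$ of arbitrary rank. We identify operators with their kernels and write $\rho_K(x)=K(x,x)$ for the density of a kernel $K$. For a solution of \eqref{Hartree} we abbreviate $\rho=\rho_\gamma$ and $V=w\star\rho$.

For $\gamma=|u\rangle\langle u|$ one recovers the scalar equation $i\partial_tu=(-\Delta+w\star|u|^2)u$. Its small solutions scatter after a logarithmic phase correction, as shown by Hayashi and Naumkin \cite{HN}. Other proofs use spacetime resonances \cite{KP}, wave packets \cite{VH}, or a physical-space method of Pausader and Xie, which is developed further in \cite{HX,Xie}.

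In infinite rank, the Cauchy theory goes back to \cite{BDF,Chadam,Zagatti}, and Pusateri and Sigal \cite{PS} proved scattering for short-range interactions. The Coulomb case is due to Nguyen and You \cite{NY}. They propagate four norms together, by means of a dispersive expansion of the density, separate energy estimates for derivatives and weights, and a pointwise estimate on the Fourier transform of the profile obtained by splitting frequencies. Hadama \cite{Hadama} later proved decay uniformly in the semiclassical parameter for smooth long-range interactions. Kawamoto, Lee, Yang and You \cite{KLYY1,KLYY2} treated the Kohn--Sham and Hartree--Fock equations, with convergence in trace norm, by writing $\gamma=\kappa\kappa^*$. In \cite{KLYY1}, which includes \eqref{Hartree}, they run the Hayashi--Naumkin argument for $\kappa$ in pseudoconformal variables, propagating a Sobolev norm and an $L^\infty$ norm. This requires trace-class weights of order greater than $3/2$, which the data of \cite{NY} need not have; see Remark \ref{rem-data}.

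We prove the theorem of \cite{NY} by a bootstrap that contains no pointwise norm and no phase. Its two ingredients are known. The first is the lens transform; see \cite{Tao} for its history and \cite{Chen} for its action on kernels. The second is the continuity equation for the rescaled density, in which the potential does not appear. It was used for Hartree wave operators by Nakanishi \cite{Nakanishi} and Ginibre and Velo \cite{GV}, and for the Vlasov--Poisson system by Flynn, Ouyang, Pausader and Widmayer \cite{FOPW}. Closest to our argument are \cite{FOPW} and the work of Xie \cite{Xie} on the scalar Hartree equation. Both obtain the limiting field from the continuity equation before constructing the asymptotic state, and \cite{Xie} also sums interpolated density increments over dyadic times, as we do in Lemma \ref{lem-sigma}. The point added here is that the Hilbert--Schmidt norms of \cite{NY} control the current in $H^1$, and that this is exactly what the energy estimate needs. The two estimates therefore close directly on the kernel.

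\subsection{Main result}

Let $\HS=L^2(\RR^3\times\RR^3)$ be the Hilbert--Schmidt class, $\cF$ the unitary Fourier transform, and $\langle a\rangle=(1+|a|^2)^{1/2}$. As in \cite{NY}, set
\[
 \|K\|_{\cH^s}=\|\langle\nabla_x\rangle^s\langle\nabla_y\rangle^sK\|_{\HS},\qquad
 \|K\|_{\cA^s}=\|\langle x\rangle^s\langle y\rangle^sK\|_{\HS}.
\]
For $s>3/2$ the space $\cH^s$ embeds in the bounded continuous kernels, since $\|\widehat K\|_{L^1}\lesssim\|K\|_{\cH^s}$. By a \emph{solution} we mean a nonnegative $\gamma$, continuous in time with values in $\cH^2$, such that $V\in L^1_{\rm loc}$ in $(t,x)$ and \eqref{Hartree} holds for the kernel in the sense of distributions.

\begin{theorem}\label{thm}
Fix $0<\delta<1$, and let $\gamma_0\ge0$ be a trace-class operator for which
\[
 \varepsilon:=\|\gamma_0\|_{\cA^2}+\|\gamma_0\|_{\cH^2}
\]
is sufficiently small. Then \eqref{Hartree} has exactly one solution $\gamma\in C(\RR_+;\cH^2)$, and
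\begin{equation}\label{decay}
 \|\rho(t)\|_{L^p}\lesssim\varepsilon\langle t\rangle^{-3(1-1/p)},\qquad 1\le p\le\infty .
\end{equation}
Moreover, there are a nonnegative $\gamma_\infty\in\HS$ and a bounded real function $g_\infty$ such that, for $t>0$,
\begin{equation}\label{scat}
 \big\|\gamma(t)-e^{-i(-t\Delta+g_\infty(-i\nabla)\log t)}\gamma_\infty e^{i(-t\Delta+g_\infty(-i\nabla)\log t)}\big\|_{\HS}\lesssim\varepsilon\langle t\rangle^{-\delta}.
\end{equation}
This estimate determines $\gamma_\infty$ uniquely, and it determines $g_\infty(k)-g_\infty(p)$ for almost every $(k,p)$ at which the kernel of $\cF\gamma_\infty\cF^{-1}$ is nonzero.
\end{theorem}

This is \cite[Theorem 1.1]{NY}, where $\delta$ is a small constant. The last sentence spells out the meaning of uniqueness, since \eqref{scat} depends on $g_\infty$ only through those differences. Remark \ref{rem-g} expresses our $g_\infty$ in terms of $\gamma_\infty$.

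To describe the proof, let
\[
 L=-\Delta+|x|^2,\qquad \lambda(t)=\sqrt{1+4t^2},\qquad
 (S(t)v)(x)=\lambda^{-3/2}e^{it|x|^2/\lambda^2}v(x/\lambda).
\]
The unitary operator $S(t)$ is the lens transform. The substitution $\gamma=S\Gamma S^*$ turns \eqref{Hartree} into
\begin{equation}\label{lens}
 i\partial_t\Gamma=[\lambda^{-2}L+\lambda^{-1}W,\,\Gamma],\qquad W=w\star\sigma,\qquad \sigma=\rho_\Gamma,\qquad \Gamma(0)=\gamma_0 .
\end{equation}
We measure kernels and densities in the Hilbert spaces $Y$ and $Z$ with norms
\[
 \|K\|_Y=\|LKL\|_{\HS},\qquad \|f\|_Z=\big\||\xi|^{-1}\langle\xi\rangle\widehat f\,\big\|_{L^2}.
\]
Lemma \ref{lem-energy} gives a solution of \eqref{lens} in $Y$ on a maximal interval $[0,T_*)$. There it satisfies, with an absolute constant $C_0$,
\begin{align}
 \|\sigma(t)\|_Z&\le C_0\varepsilon+C_0\int_0^t\frac{\|\Gamma(s)\|_Y}{(1+s)^2}\,ds,\label{ap1}\\
 \|\Gamma(t)\|_Y&\le2\varepsilon+C_0\int_0^t\frac{\|\sigma(s)\|_Z\,\|\Gamma(s)\|_Y}{1+s}\,ds.\label{ap2}
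\end{align}
Put $\eta=7C_0^2\varepsilon$, and assume from now on that $0<\eta\le\min\{1/8,1-\delta\}$. Suppose that $\|\Gamma(t)\|_Y\le3\varepsilon(1+t)^{1/2}$ on $[0,T]$. Then \eqref{ap1}, followed by Gronwall's inequality in \eqref{ap2}, gives on $[0,T]$
\begin{equation}\label{bounds}
 \|\sigma(t)\|_Z\le7C_0\varepsilon,\qquad \|\Gamma(t)\|_Y\le2\varepsilon(1+t)^\eta .
\end{equation}
This strictly improves the assumption. By continuity, \eqref{bounds} holds on all of $[0,T_*)$, and hence $T_*=\infty$.

Sections \ref{sec-density} and \ref{sec-energy} prove \eqref{ap1} and \eqref{ap2}. Section \ref{sec-profile} deduces the asymptotics of $\sigma$ and $\Gamma$ from \eqref{bounds}, and Section \ref{sec-proof} returns to $\gamma$.

\section{Density estimates}\label{sec-density}

We use three classical properties of the harmonic oscillator, all of which follow from the Hermite expansion:
\begin{equation}\label{Hermite}
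 L\ge3,\qquad \|Lu\|_{L^2}\simeq\sum_{|\alpha|+|\beta|\le2}\|x^\alpha\partial^\beta u\|_{L^2},\qquad e^{-i\pi L/4}=e^{-3\pi i/4}\cF .
\end{equation}
In particular, $Y=D(L)\otimes D(L)$ embeds in $\cH^2=H^2\otimes H^2$, and $\|[L,K]\|_{\HS}\le\|K\|_Y$. From the definition of $Z$ and the fact that $|\xi|^{-1}\in L^2_{\rm loc}(\RR^3)$, we also have
\begin{equation}\label{Z}
 \|f\|_{L^2}\le\|f\|_Z\lesssim\|f\|_{L^1}+\|f\|_{L^2},\qquad \|\nabla\cdot j\|_Z\le\|j\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem-lens}
Let $\tau(t)=\int_0^t\lambda^{-2}\,ds=\frac12\arctan2t$. Then $e^{it\Delta}=S(t)e^{-i\tau L}$. If $\Gamma$ solves \eqref{lens}, then $\gamma=S\Gamma S^*$ solves \eqref{Hartree}, and
\begin{equation}\label{scaling}
 \rho(t,x)=\lambda^{-3}\sigma(t,x/\lambda),\qquad V(t,x)=\lambda^{-1}W(t,x/\lambda).
\end{equation}
\end{lemma}

\begin{proof}
With $b=t/\lambda^2$, the chain rule gives
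\[
 S^{-1}(i\partial_t+\Delta)S=i\partial_t+\lambda^{-2}\Delta+i\Big(4b-\frac{\lambda'}\lambda\Big)\Big(x\cdot\nabla+\frac32\Big)-\lambda^2(b'+4b^2)|x|^2 .
\]
Since $4b=\lambda'/\lambda$ and $b'+4b^2=\lambda^{-4}$, the right side is $i\partial_t-\lambda^{-2}L$. As $S(0)=I$, this proves the formula for $e^{it\Delta}$. The identities \eqref{scaling} follow from the definition of $S$ and the homogeneity of $w$. They give $S^{-1}VS=\lambda^{-1}W$, so $S$ carries \eqref{lens} to \eqref{Hartree}.
\end{proof}

Next we show that two derivatives of a kernel in $\cH^2$ can be restricted to the diagonal. The current of $K$ is $j_K=-i(\nabla_x-\nabla_y)K|_{y=x}$.

\begin{lemma}\label{lem-diag}
Let $K\in\cH^2$ and $|\alpha|+|\beta|\le2$. Then $z\mapsto(\partial_x^\alpha\partial_y^\beta K)(\cdot+z,\cdot-z)$ is continuous from $\RR^3$ to $L^2(\RR^3)$, with norm at most $C\|K\|_{\cH^2}$. Furthermore,
\begin{equation}\label{diag}
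 \|\rho_K\|_{H^2}+\|\nabla\cdot j_K\|_{Z}\lesssim\|K\|_{\cH^2},\qquad \|\rho_K\|_{L^1}+\|\rho_K\|_Z\lesssim\|K\|_Y .
\end{equation}
\end{lemma}

\begin{proof}
Schwartz kernels are dense in $\cH^2$, and translations act on this space continuously and isometrically. So for the first claim it suffices to prove the bound for Schwartz $K$ and $z=0$. The Fourier transform at $\xi$ of $(\partial_x^\alpha\partial_y^\beta K)(x,x)$ is a constant multiple of $\int k^\alpha p^\beta\widehat K(k,p)\,dk$, where $p=\xi-k$. Now
\[
 |k^\alpha p^\beta|\le\langle k\rangle^2+\langle p\rangle^2=\big(\langle k\rangle^{-2}+\langle p\rangle^{-2}\big)\langle k\rangle^2\langle p\rangle^2,
\]
and $\langle\cdot\rangle^{-2}\in L^2(\RR^3)$. The Cauchy--Schwarz inequality in $k$, followed by integration in $\xi$, proves the claim.

In particular $\|\rho_K\|_{H^2}+\|j_K\|_{H^1}\lesssim\|K\|_{\cH^2}$. By the embedding $H^2_y\subset L^\infty_y$ and \eqref{Hermite},
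\[
 \|\rho_K\|_{L^1}\lesssim\|\langle x\rangle^2K(x,x)\|_{L^2_x}\lesssim\|\langle x\rangle^2\langle\nabla_y\rangle^2K\|_{\HS}\lesssim\|K\|_Y .
\]
Together with \eqref{Z}, these bounds give \eqref{diag}.
\end{proof}

\begin{lemma}\label{lem-cont}
Let $K\in C([0,T];\cH^2)$ solve $i\partial_tK=[-a(t)\Delta+Q(t,x),K]$ in distributions, with $a$ continuous and $Q\in L^1_{\rm loc}$. Then
\begin{equation}\label{cont}
 \rho_{K(t)}-\rho_{K(0)}=-\int_0^ta(s)\,\nabla\cdot j_{K(s)}\,ds\qquad\text{in }Z .
\end{equation}
\end{lemma}

\begin{proof}
The bounded continuous function $F(t,x,z)=K(t,x+z,x-z)$ satisfies
\[
 i\partial_tF=-a\,\nabla_x\cdot\nabla_zF+\big(Q(t,x+z)-Q(t,x-z)\big)F .
\]
Tested against a function in $C_c^\infty((0,T)\times\RR^3_x)$, each term is continuous in $z$, by Lemma \ref{lem-diag} and the continuity of translations in $L^1_{\rm loc}$. We may thus set $z=0$, which gives $\partial_t\rho_K=-a\nabla\cdot j_K$. By \eqref{diag}, the right side belongs to $C([0,T];Z)$.
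\end{proof}

For $f\in Z$ we define $w\star f$ by the Fourier multiplier $\pm4\pi|\xi|^{-2}$. If $f\ge0$, this agrees with the convolution integral: replace $w$ by $e^{-c|x|}w$ and let $c\downarrow0$.

\begin{lemma}\label{lem-pot}
For $f\in Z$ we have $\|w\star f\|_{L^\infty}\lesssim\|f\|_Z$, and
\[
 \|[w\star f,K]\|_Y\lesssim\|f\|_Z\|K\|_Y,\qquad \|[w\star f,K]\|_{\cH^2}\lesssim\|f\|_Z\|K\|_{\cH^2}.
\]
\end{lemma}

\begin{proof}
Let $\phi=w\star f$, so that $\|\nabla\phi\|_{H^1}=4\pi\|f\|_Z$. Since $|\xi|^{-1}\langle\xi\rangle^{-1}\in L^2(\RR^3)$, we have $\|\phi\|_{L^\infty}\lesssim\|\widehat\phi\|_{L^1}\lesssim\|f\|_Z$. By the Sobolev inequalities,
\[
 \|[\Delta,\phi]u\|_{L^2}\le\|\Delta\phi\|_{L^2}\|u\|_{L^\infty}+2\|\nabla\phi\|_{L^4}\|\nabla u\|_{L^4}\lesssim\|f\|_Z\|u\|_{H^2}.
\]
As $[L,\phi]=-[\Delta,\phi]$, multiplication by $\phi$ has norm $\lesssim\|f\|_Z$ on both $H^2$ and $D(L)$. Apply this to $\phi(x)K(x,y)$ and to $K(x,y)\phi(y)$.
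\end{proof}

\section{Energy estimates}\label{sec-energy}

Positivity lets us merge the two norms of the initial data into one.

\begin{lemma}\label{lem-data}
The initial data satisfy $\|\gamma_0\|_Y\le2\varepsilon$.
\end{lemma}

\begin{proof}
The operator $B=2\Delta\gamma_0\Delta+2|x|^2\gamma_0|x|^2$ has $\|B\|_{\HS}\le2\varepsilon$. For Schwartz $u$,
\[
 \|\gamma_0^{1/2}Lu\|_{L^2}^2\le2\|\gamma_0^{1/2}\Delta u\|_{L^2}^2+2\|\gamma_0^{1/2}|x|^2u\|_{L^2}^2=\langle u,Bu\rangle .
\]
Hence $L\gamma_0L$ extends to a bounded operator $A$ with $0\le A\le B$, and
\[
 \Tr A^2\le\Tr A^{1/2}BA^{1/2}=\Tr B^{1/2}AB^{1/2}\le\Tr B^2. \qedhere
\]
\end{proof}

\begin{remark}\label{rem-data}
Since $\Tr L^{-s}<\infty$ exactly when $s>3$, Theorem \ref{thm} applies to $\gamma_0=cL^{-4}$ for small $c>0$, although $\Tr(|x|\gamma_0|x|)=\frac c2\Tr L^{-3}=\infty$. So the hypotheses do not give even one trace-class weight.
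\end{remark}

\begin{lemma}\label{lem-energy}
Equation \eqref{lens} has a solution $\Gamma\in C([0,T_*);Y)\cap C^1([0,T_*);\HS)$, where either $T_*=\infty$ or $\|\Gamma(t)\|_Y$ is unbounded as $t\uparrow T_*$. It satisfies \eqref{ap1} and \eqref{ap2}, as well as
\begin{equation}\label{conserved}
 \Gamma(t)\ge0,\qquad \|\Gamma(t)\|_{\HS}\le\varepsilon,\qquad \|\sigma(t)\|_{L^1}\lesssim\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
The maps $E(t)K=e^{-i\tau(t)L}Ke^{i\tau(t)L}$ are isometries of $Y$, strongly continuous in $t$. Duhamel's formula for \eqref{lens} reads
\begin{equation}\label{Duhamel}
 \Gamma(t)=E(t)\Big(\gamma_0-i\int_0^t\lambda(s)^{-1}E(s)^{-1}[W(s),\Gamma(s)]\,ds\Big).
\end{equation}
By Lemmas \ref{lem-diag} and \ref{lem-pot}, $(K,K')\mapsto-i[w\star\rho_K,K']$ is a bounded bilinear map on the real space of self-adjoint kernels in $Y$. The contraction principle therefore gives a maximal solution with the stated alternative. It is $C^1$ in $\HS$ because $[L,\cdot]$ maps $Y$ boundedly to $\HS$.

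Recall that $\lambda\simeq1+t$. Taking the $Y$ norm in \eqref{Duhamel} and using Lemmas \ref{lem-pot} and \ref{lem-data}, we get \eqref{ap2}. Lemma \ref{lem-cont} with $a=\lambda^{-2}$ and $Q=\lambda^{-2}|x|^2+\lambda^{-1}W$, together with \eqref{diag}, gives
\begin{equation}\label{increment}
 \|\sigma(t)-\sigma(t')\|_Z\lesssim\int_{t'}^t\frac{\|\Gamma(s)\|_Y}{(1+s)^2}\,ds,\qquad 0\le t'\le t .
\end{equation}
Since $\|\sigma(0)\|_Z\lesssim\varepsilon$ by \eqref{diag}, this proves \eqref{ap1}.

Finally, $W$ is real and continuous in time with values in $L^\infty$. The Dyson series then gives a unitary propagator $U(t)$ for $\lambda^{-2}L+\lambda^{-1}W$. With $W$ fixed, \eqref{Duhamel} is a linear equation with only one continuous solution in $\HS$, so $\Gamma(t)=U(t)\gamma_0U(t)^*$. Thus positivity, the Hilbert--Schmidt norm and the trace are preserved. The trace of a nonnegative operator with continuous kernel is the integral of its density. Hence $\|\sigma(t)\|_{L^1}=\|\sigma(0)\|_{L^1}\lesssim\varepsilon$, again by \eqref{diag}.
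\end{proof}

\section{Scattering profile}\label{sec-profile}

As shown in the introduction, Lemma \ref{lem-energy} implies that $\Gamma$ is global and obeys \eqref{bounds}. We pass to the limit first in the density and then in the operator.

\begin{lemma}\label{lem-sigma}
There is $\sigma_\infty\in Z$ such that, for all $t\ge0$,
\[
 \|\sigma(t)-\sigma_\infty\|_Z\lesssim\varepsilon(1+t)^{\eta-1},\qquad \|\sigma(t)\|_{L^\infty}\lesssim\varepsilon .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{increment} and \eqref{bounds}. By \eqref{diag} and \eqref{bounds}, we also have $\|\sigma(t)\|_{H^2}\lesssim\varepsilon(1+t)^\eta$. Let $t_n=2^n-1$. For $t_n\le t\le t_{n+1}$, Agmon's inequality $\|f\|_{L^\infty}\lesssim\|f\|_{L^2}^{1/4}\|f\|_{H^2}^{3/4}$ gives
\[
 \|\sigma(t)-\sigma(t_n)\|_{L^\infty}\lesssim\varepsilon\,2^{n(\eta-1)/4}\,2^{3n\eta/4}\le\varepsilon\,2^{-n/8}.
\]
Sum over $n$ and use $\|\sigma(0)\|_{L^\infty}\lesssim\varepsilon$.
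\end{proof}

Define $g_\infty=\frac12\,w\star\sigma_\infty$. This function is real, and $\|g_\infty\|_{L^\infty}\lesssim\varepsilon$ by Lemma \ref{lem-pot}. In the next lemma it acts by multiplication.

\begin{lemma}\label{lem-nu}
Let $\nu(t)=e^{ig_\infty\log t}\,\Gamma(t)\,e^{-ig_\infty\log t}$. There is a nonnegative $\nu_\infty\in\HS$ with $\|\nu_\infty\|_{\HS}\le\varepsilon$ such that
\[
 \|\nu(t)-\nu_\infty\|_{\HS}\lesssim\varepsilon t^{\eta-1},\qquad t\ge1 .
\]
\end{lemma}

\begin{proof}
By \eqref{lens}, we have $i\partial_t\nu=e^{ig_\infty\log t}\,[\lambda^{-2}L+R,\Gamma]\,e^{-ig_\infty\log t}$, where
\[
 R=\frac W\lambda-\frac{g_\infty}t=\frac1\lambda\,w\star(\sigma-\sigma_\infty)+\Big(\frac2\lambda-\frac1t\Big)g_\infty .
\]
Since $|2/\lambda-1/t|\lesssim t^{-3}$, Lemmas \ref{lem-pot} and \ref{lem-sigma} give $\|R\|_{L^\infty}\lesssim\varepsilon t^{\eta-2}$. Therefore
\[
 \|\partial_t\nu\|_{\HS}\le\lambda^{-2}\|\Gamma\|_Y+2\|R\|_{L^\infty}\|\Gamma\|_{\HS}\lesssim\varepsilon t^{\eta-2}.
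\]
Integrating in time gives the limit and the rate. The sign and the size of $\nu_\infty$ come from \eqref{conserved}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

\emph{Existence and decay.} Set $\gamma=S\Gamma S^*\ge0$. By \eqref{Hermite}, $S(t)$ is bounded on $D(L)$ and strongly continuous there, so $\gamma\in C(\RR_+;Y)\subset C(\RR_+;\cH^2)$. Lemma \ref{lem-lens} shows that $\gamma$ solves \eqref{Hartree} and that
\[
 \|\rho(t)\|_{L^p}=\lambda^{-3(1-1/p)}\|\sigma(t)\|_{L^p}.
\]
By \eqref{conserved} and Lemma \ref{lem-sigma}, $\sigma(t)$ is $O(\varepsilon)$ in $L^1\cap L^\infty$. This proves \eqref{decay}.

\medskip

\emph{Scattering.} Lemma \ref{lem-lens} gives $e^{-it\Delta}\gamma e^{it\Delta}=e^{i\tau L}\Gamma e^{-i\tau L}$. If $\tau$ is replaced by $\pi/4$, the right side becomes $\cF^{-1}\Gamma\cF$, by \eqref{Hermite}. Since $0\le\pi/4-\tau\le1/(4t)$, we obtain for $t\ge1$
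\[
 \|e^{-it\Delta}\gamma(t)e^{it\Delta}-\cF^{-1}\Gamma(t)\cF\|_{\HS}\le\frac1{4t}\|[L,\Gamma(t)]\|_{\HS}\lesssim\varepsilon t^{\eta-1}.
\]
By Lemma \ref{lem-nu}, we may replace $\Gamma(t)$ on the left by $e^{-ig_\infty\log t}\nu_\infty e^{ig_\infty\log t}$ at the same cost. Put $\gamma_\infty=\cF^{-1}\nu_\infty\cF$. As $\cF^{-1}g_\infty\cF=g_\infty(-i\nabla)$ and $\eta\le1-\delta$, this is \eqref{scat} for $t\ge1$. For $0<t<1$, the left side of \eqref{scat} is at most $2\varepsilon$.

\medskip

\emph{Uniqueness of the solution.} Let $\gamma_1,\gamma_2$ be solutions on $[0,T]$ with data $\gamma_0$, and let $d(t)=\sup_{s\le t}\|\gamma_1(s)-\gamma_2(s)\|_{\cH^2}$. Since $\rho_{\gamma_0}\in Z$, Lemma \ref{lem-cont} with $a=1$ shows that both densities lie in $C([0,T];Z)$. The current is linear in the kernel, so \eqref{cont} and \eqref{diag} also give $\|\rho_{\gamma_1}(t)-\rho_{\gamma_2}(t)\|_Z\lesssim Td(t)$. The free flow is isometric on $\cH^2$. Hence Duhamel's formula for \eqref{Hartree} and Lemma \ref{lem-pot} yield $d(t)\le C\int_0^td(s)\,ds$, with $C$ depending on $T$ and the two solutions. Thus $d=0$.

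\medskip

\emph{Uniqueness of the asymptotic data.} Suppose that \eqref{scat} also holds for $\widetilde\gamma\in\HS$ and a real measurable function $\widetilde g$. Set
\[
 \theta(k,p)=(\widetilde g-g_\infty)(k)-(\widetilde g-g_\infty)(p).
\]
As $s=\log t\to\infty$, the kernels $e^{is\theta(k,p)}\nu_\infty(k,p)$ then converge in $\HS$ to $\cF\widetilde\gamma\cF^{-1}$. Consequently, for every $h\in\RR$,
\[
 \|e^{ih\theta}\nu_\infty-\nu_\infty\|_{\HS}=\lim_{s\to\infty}\|e^{i(s+h)\theta}\nu_\infty-e^{is\theta}\nu_\infty\|_{\HS}=0 .
\]
It follows that $\widetilde\gamma=\gamma_\infty$ and that $\theta\nu_\infty=0$ almost everywhere. The theorem is proved. \qed

\begin{remark}\label{rem-g}
As in \cite{NY}, the phase is generated by the momentum density of $\gamma_\infty$. For small $\varepsilon$,
\[
 g_\infty(k)=\pm\frac12\int_{\RR^3}\frac{(\cF\gamma_\infty\cF^{-1})(p,p)}{|k-p|}\,dp .
\]
Indeed, multiplication by $g_\infty$ has norm $O(\varepsilon)$ on $H^2$ by the proof of Lemma \ref{lem-pot}, so $\|\nu(t)\|_{\cH^2}\lesssim\varepsilon t^{C\varepsilon}$ for $t\ge1$. Interpolating with Lemma \ref{lem-nu} gives $\|\nu(2^{n+1})-\nu(2^n)\|_{\cH^{7/4}}\lesssim\varepsilon2^{n(C\varepsilon-1/8)}$. Thus $\nu(2^n)\to\nu_\infty$ uniformly. Since $\nu(t)$ has density $\sigma(t)$, we conclude that $\sigma_\infty=\rho_{\nu_\infty}$. With this normalization, the pair $(\gamma_\infty,g_\infty)$ is unique.
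\end{remark}

\end{document}
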